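# A short proof that maximal omnipresent roots of the Tits form are realizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** De la Peña and Skowroński's realization theorem states that a maximal omnipresent root of the Tits form of a triangular algebra without double arrows is the dimension vector of an indecomposable module. We give a short proof using linear algebra and Pell's equation. It works in every characteristic and shows that, under the same hypothesis, every omnipresent root is realized.

## 1. Introduction

Let $k$ be an algebraically closed field. Let $A=kQ/I$, where $Q$ is a finite quiver without oriented cycles and $I$ is admissible. Modules are finite-dimensional representations of $Q$ annihilated by $I$. Fix a minimal set of relations generating $I$, and let $r(i,j)$ be the number of them going from $i$ to $j$. For $y,z\in\mathbb Z^{Q_0}$ put
$$\langle y,z\rangle=\sum_i y_iz_i-\sum_{\alpha:i\to j}y_iz_j+\sum_{i,j}r(i,j)\,y_iz_j,\qquad (y,z)=\langle y,z\rangle+\langle z,y\rangle .$$
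The *Tits form* is $q(z)=\langle z,z\rangle$, so $q(y+z)=q(y)+q(z)+(y,z)$. It is a *unit form*: it is integral, and $q(e_i)=1$ for each standard basis vector $e_i$.

Vectors are ordered coordinatewise, and $z>y$ means $z\ge y$ and $z\neq y$. A vector $z>0$ is a *root* if $q(z)=1$, and is *null* if $q(z)=0$. It is *omnipresent* if all its coordinates are positive, and *realizable* if it is the dimension vector of an indecomposable $A$-module. A root is *maximal* if there is no larger root.

**Theorem.** *Suppose that $Q$ has no double arrows and that $q$ has a maximal omnipresent root. Then every omnipresent root of $q$ is realizable. In particular, every maximal omnipresent root is realizable.*

**Previous work.** Realization of roots goes back to Gabriel [4] for Dynkin quivers. Bongartz [1] extended it to representation-finite algebras with a preprojective component. The last sentence of the Theorem is the main theorem of de la Peña and Skowroński [6, Theorem 1]. Their argument, the only one I know of, uses:

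- the weak non-negativity theorem of Happel and de la Peña [5], derived in [6, 1.7–1.8] from the structure of hypercritical forms and the classification of critical forms;
- generic decompositions of irreducible components of module varieties, and generic vanishing of extensions between the summands (see [3]);
- a separately published Hom–Ext inequality [6, 2.3];
- an analysis of exceptional indices and sequences of reflections [6, 1.3, 1.4, 2.5].

**What is new.** The proof below uses no algebraic geometry, no classification and no sequences of reflections. Beyond elementary linear and homological algebra, its only input is Lagrange's theorem: if $D$ is a positive nonsquare integer, then $s^2-Dt^2=1$ has a solution in positive integers. The proof realizes all omnipresent roots, maximal or not. It also covers a case in which the argument in the arXiv version of [6] fails (Section 5). The applications to strongly simply connected algebras, [6, Theorems 2 and 3], are not reproved here.

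The idea is to minimize $\dim\operatorname{End}M$ subject to one trace condition on the endomorphisms of $M$. Minimizing $\dim\operatorname{End}M$ is classical (see [1, 7]). The trace condition comes from Crawley-Boevey's criterion for lifting representations to deformed preprojective algebras [2]. We prove everything we need about both.

## 2. The quadratic form

**Lemma 1.** *Let $q$ be a unit form with a maximal omnipresent root $m$.*

(a) *We have $q(u)\ge0$ for all $u\ge0$.*

(b) *If $u$ is null, then $(u,e_i)\ge0$ for all $i$, and $(u,v)\ge1$ for every omnipresent vector $v$.*

*Proof.* The case of one variable is trivial, so assume there are at least two.

(a) We have $(m,e_i)\ge0$ for all $i$, since otherwise $m-(m,e_i)e_i$ would be a larger root. As $\sum_i m_i(m,e_i)=2$, some basis vector $e$ satisfies $(m,e)\in\{0,1\}$. Hence the quadratic form
$$D(u)=(m,u)^2-4q(u)$$
satisfies $D(e)<0$.

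Suppose that $u\ge0$ and $q(u)<0$. Put $c=(m,u)\ge0$, so that $D(u)>c^2$. We claim that $D(u)$ is a square. If not, choose positive integers $s,t$ with $s^2-D(u)t^2=1$. Then $s>ct$, and
$$q\big((s-ct)m+2tu\big)=s^2-D(u)t^2=1 .$$
This gives a root larger than $m$, which proves the claim.

For all large integers $N$ we have $q(Nu+e)<0$, so the claim also applies to $Nu+e$. Write $D(Nu+e)=D(u)N^2+BN+D(e)$. Then
$$\big(2D(u)N+B\big)^2-4D(u)D(Nu+e)=B^2-4D(u)D(e)>0 .$$
This expresses a fixed positive integer as a difference of two squares in infinitely many ways, which is impossible.

(b) By (a), $0\le q(2u+e_i)=2(u,e_i)+1$, so $(u,e_i)\ge0$. These integers are not all zero, since otherwise $m+u$ would be a root larger than $m$. Hence $(u,v)\geq 1$. ∎

## 3. Balanced modules

Fix an additive map $\lambda:\mathbb Z^{Q_0}\to k$. For a module $M$ and a family $f=(f_i)$ of linear maps $f_i:M_i\to M_i$, put
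$$\operatorname{tr}_\lambda f=\sum_i\lambda(e_i)\operatorname{tr}f_i .$$
Call $M$ *balanced* if $\operatorname{tr}_\lambda$ vanishes on $\operatorname{End}_A M$. We use two facts.

**(B1)** A direct sum is balanced if and only if its summands are. Indeed, only the diagonal blocks of an endomorphism contribute to the trace.

**(B2)** If $M$ is balanced, then $\lambda(\mathbf{dim}\,M)=\operatorname{tr}_\lambda(\mathrm{id})=0$. The converse holds if $M$ is indecomposable, since every endomorphism is then a scalar plus a nilpotent.

Write $[M,N]=\dim\operatorname{Hom}_A(M,N)$.

**Lemma 2.** *Let $Y,Z$ be balanced modules whose dimension vectors satisfy $(y,z)<0$. Then there is a balanced module $E$ of dimension vector $y+z$ with $[E,E]<[Y\oplus Z,Y\oplus Z]$.*

*Proof.* We first count extensions. Consider the linear map
$$\partial:\bigoplus_i\operatorname{Hom}_k(Z_i,Y_i)\longrightarrow C(Z,Y):=\bigoplus_{\alpha:i\to j}\operatorname{Hom}_k(Z_i,Y_j),\qquad(\partial g)_\alpha=Y_\alpha g_i-g_jZ_\alpha .$$
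Its kernel is $\operatorname{Hom}_A(Z,Y)$. Each $\xi\in C(Z,Y)$ defines an extension $0\to Y\to E\to Z\to0$ of representations of $Q$ by
$$E_\alpha=\begin{pmatrix}Y_\alpha&\xi_\alpha\\0&Z_\alpha\end{pmatrix}.$$
This extension splits if and only if $\xi\in\operatorname{im}\partial$.

Each relation from $i$ to $j$ imposes $z_iy_j$ homogeneous linear equations on $\xi$. So the $\xi$ for which $E$ is an $A$-module form a subspace of codimension at most $\sum r(i,j)z_iy_j$. Let $W(Z,Y)$ be a complement of $\operatorname{im}\partial$ in this subspace. Counting dimensions gives
$$\dim W(Z,Y)\ge[Z,Y]-\langle z,y\rangle .$$
Adding the same inequality with $Y$ and $Z$ exchanged, we get
$$\dim W(Z,Y)+\dim W(Y,Z)>[Y,Z]+[Z,Y].$$
By symmetry we may assume that
$$\dim W(Z,Y)>[Y,Z].\tag{1}$$

We now choose $\xi$ so that $E$ is balanced. Since $Y$ is balanced, $\operatorname{tr}_\lambda$ vanishes on the kernel of the map $\partial$ for the pair $(Y,Y)$. It therefore factors as $\varphi_Y\circ\partial$ for a linear form $\varphi_Y$ on $C(Y,Y)$. Choose $\varphi_Z$ on $C(Z,Z)$ in the same way.

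For $h\in\operatorname{Hom}_A(Y,Z)$ write $\xi h=(\xi_\alpha h_i)_{\alpha:i\to j}$ and $h\xi=(h_j\xi_\alpha)_{\alpha:i\to j}$. The condition
$$\varphi_Y(\xi h)=\varphi_Z(h\xi)\quad\text{for all }h\in\operatorname{Hom}_A(Y,Z)\tag{2}$$
amounts to $[Y,Z]$ homogeneous linear equations on $\xi$. By (1), it has a nonzero solution $\xi\in W(Z,Y)$. Let $E$ be the corresponding nonsplit extension.

Let $f=\begin{pmatrix}f'&g\\h&f''\end{pmatrix}$ be an endomorphism of $E$. Comparing blocks in $E_\alpha f_i=f_jE_\alpha$ gives
$$h\in\operatorname{Hom}_A(Y,Z),\qquad\partial f'=-\xi h,\qquad\partial f''=h\xi .$$
By (2), $\operatorname{tr}_\lambda f=-\varphi_Y(\xi h)+\varphi_Z(h\xi)=0$. So $E$ is balanced.

Finally, left exactness of Hom gives
$$[E,E]\le[E,Y]+[E,Z]<[Y,Y]+[Z,Y]+[Y,Z]+[Z,Z].$$
The second inequality is strict because $\mathrm{id}_Y$ does not extend to $E$. ∎

A *splitting* of a vector $d$ is a decomposition $d=y+z$ with $y,z>0$ and $(y,z)\ge0$.

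**Corollary 3.** *Let $d>0$ be the dimension vector of a balanced module. Then $d$ is realizable, or it has a splitting $d=y+z$ with $\lambda(y)=\lambda(z)=0$. In particular, any vector $d>0$ that has no splitting is realizable.*

*Proof.* Among the balanced modules of dimension vector $d$, choose $M$ with $[M,M]$ minimal. Suppose $M=Y\oplus Z$ with $Y,Z\ne0$. By (B1) and (B2), both summands are balanced and $\lambda(y)=\lambda(z)=0$. By Lemma 2 and minimality, $(y,z)\ge0$.

For the last assertion, take $\lambda=0$ and start from the semisimple module of dimension vector $d$. ∎

## 4. Proof of the Theorem

Let $v$ be an omnipresent root. By Corollary 3 we may assume that it has a splitting $v=x+y$. We will write $v$ as a sum of three realizable vectors, and choose $\lambda$ to vanish on these three but on no part of any splitting of $v$.

**Step 1: the splitting is unique modulo the radical.** In
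$$1=q(x)+q(y)+(x,y)$$
all three terms are non-negative integers. So one part, say $x$, is null. Lemma 1(b) gives $(x,y)=(x,v)\ge1$. Therefore
$$q(x)=q(y)=0,\qquad (x,y)=(x,v)=(y,v)=1 .$$
In the sum $\sum_p v_p(x,e_p)=1$ we have $v_p\ge1$ and $(x,e_p)\ge0$ for all $p$. Hence $(x,-)$ is a coordinate function, and likewise so is $(y,-)$. That is, there are vertices $a,b$ with
$$(x,z)=z_b,\qquad(y,z)=z_a\qquad\text{for all }z\in\mathbb Z^{Q_0}.\tag{3}$$
In particular $x_b=(x,x)=0$ and $y_a=(y,y)=0$.

Since $(v,z)=z_a+z_b$, the unordered pair $\{a,b\}$ depends only on $v$. So each part of any splitting of $v$ is congruent to $x$ or to $y$ modulo
$$\operatorname{rad}q=\{z\in\mathbb Z^{Q_0}:(z,-)=0\}.$$

**Step 2: three realizable summands.** By (3), $(x,e_b)=1$. So some vertex $p$ with $x_p>0$ satisfies $(e_p,e_b)>0$. As $p\neq b$, there is a relation, and hence an oriented path, with end vertices $p$ and $b$. Take a longest such path.

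Since $x_p>0=x_b$, some arrow of this path joins vertices $i$ and $j$ (in either direction) with $x_i>0=x_j$. Thus $y_j=v_j>0$. This arrow is the only oriented path between $i$ and $j$, because our path is longest and $Q$ has neither double arrows nor oriented cycles. Hence $(e_i,e_j)=-1$.

We claim that all three summands in
$$v=(x-e_i)+(e_i+e_j)+(y-e_j)\tag{4}$$
are realizable. The middle one is realized by placing $\mathrm{id}:k\to k$ on the chosen arrow.

Since $i\ne b$, we have $(x,e_i)=0$, so $x-e_i$ is a root. If it had a splitting, then, as in Step 1, one part $u<x$ would be null. Since $(x,u)=u_b=0$, the vector $x-u$ would be null too. Lemma 1(b) would then give
$$1=(x,v)=(u,v)+(x-u,v)\ge2 .$$
So $x-e_i$ has no splitting, and it is realizable by Corollary 3. In the same way, $(y,e_j)=0$ and $y-e_j$ is realizable.

**Step 3: the choice of $\lambda$.** By (3), the numbers $\varepsilon=(y,e_i)$ and $\eta=(x,e_j)$ lie in $\{0,1\}$. If both were $1$, then $w=v-e_i-e_j>0$ would satisfy $q(w)=0=(w,v)$, contrary to Lemma 1(b). So $\varepsilon\eta=0$, and the Gram determinant of $x,y,e_i,e_j$ is
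$$\det\begin{pmatrix}0&1&0&\eta\\1&0&\varepsilon&0\\0&\varepsilon&2&-1\\\eta&0&-1&2\end{pmatrix}=(1+\varepsilon\eta)^2-4=-3 .$$
The classes of these four vectors therefore form a basis of a subgroup $S$ of the free abelian group $L=\mathbb Z^{Q_0}/\operatorname{rad}q$. The square of the index of $S$ in $L\cap\mathbb QS$ divides the Gram determinant, so this index is $1$. Hence $S$ is a direct summand of $L$. Consequently there is an additive map $\lambda:\mathbb Z^{Q_0}\to k$ with
$$\lambda(\operatorname{rad}q)=0,\qquad\lambda(x)=\lambda(e_i)=1,\qquad\lambda(y)=\lambda(e_j)=-1 .$$

This $\lambda$ vanishes on the three summands in (4). By (B1) and (B2), the direct sum of three indecomposables realizing them is a balanced module of dimension vector $v$. By Step 1, $\lambda$ takes the value $\pm1\ne0$ on each part of every splitting of $v$. Corollary 3 shows that $v$ is realizable. ∎

## 5. An example

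Splittings of maximal omnipresent roots do occur. Take the quiver
$$1\to2\to3\xrightarrow{\ \gamma\ }4\to5\to6$$
with two further arrows $\alpha:1\to3$ and $\beta:4\to6$, and relations $\gamma\alpha=0=\beta\gamma$. Its Tits form is
$$q(z)=z_1z_6+q_{\mathbb A_4}(z_2-z_1,\ z_3-z_1,\ z_4-z_6,\ z_5-z_6),$$
where $q_{\mathbb A_4}$ is the positive definite Tits form of a path with four vertices. So $v=(1,1,1,1,1,1)$ is the only omnipresent root, and it is maximal.

The root $v$ has the splitting $x=e_1+e_2+e_3$, $y=e_4+e_5+e_6$. In Section 4 we can take $i=3$, $j=4$ and $\lambda(z)=z_3-z_4$. A module of dimension vector $v$ is then balanced exactly when $\gamma\ne0$. Minimizing the dimension of its endomorphism ring gives the indecomposable module with $\alpha=\beta=0$ and all other arrows nonzero.

The example also shows why generic decomposition does not suffice. The variety of modules of dimension vector $v$ has two components: $\{\gamma=0\}$, of dimension $6$, and $\{\alpha=\beta=0\}$, of dimension $5$. The argument of [6] works with a component of maximal dimension, and here every module in that component decomposes.

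For this case [6] appeals, through its Proposition 2.5, to its Proposition 1.3. The latter asserts that there is a root $w\le v$ with $q(v-w)=0$ and with no null vector below $w$. Here no such root exists. Indeed, $q(v-w)=0$ gives $(v,w)=2$, hence $(v-w,v)=0$. Lemma 1(b) then forces $w=v$, whereas $x<v$ is null. Section 4 replaces this step.
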